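# Products of stability conditions and Kawatani's problems on categories of morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawatani constructed two maps $d_0^*,d_1^*$ from the stability manifold of a stable ∞-category $\mathcal C$ to that of its category of morphisms $\mathcal C^{\Delta^1}$. He asked whether their images can be joined, and whether the two manifolds are homotopy equivalent. We show that the two maps are always slices of one closed holomorphic embedding of $\mathbb C\times\operatorname{Stab}\mathcal C$. This follows from a product theorem, which we also prove for algebraic stability conditions on arbitrary finite-dimensional algebras. We then show that the two manifolds are not homotopy equivalent in general.

## 1. Introduction

Stable ∞-categories are small and non-zero, and stability conditions are taken on their homotopy categories. We write $\operatorname{Stab}$ for the manifold of *reasonable* stability conditions, those for which $|Z|$ has a positive lower bound on semistable objects. We call such a stability condition *full* if it has the support property.

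### Previous results

Assume that $K_0(\mathcal C)$ has finite rank. The main theorem of Kawatani [K1, Theorem 1.2] gives continuous injections
$$d_0^*,d_1^*:\operatorname{Stab}\mathcal C\to\operatorname{Stab}\mathcal C^{\Delta^1}$$
which have disjoint closed images and which preserve and reflect fullness. He posed two problems.

* [K1, Problem 1.1]: are the stability manifolds of $\mathcal C$ and $\mathcal C^{\Delta^1}$ homotopy equivalent?
* [K1, Problem 1.3]: is the image of $d_0^*$ path connected to that of $d_1^*$?

For the second problem, Kawatani [K2, Theorem 1.3] joined $d_0^*\sigma$ to $d_1^*\sigma$ when $\sigma$ has rational central charge. Hence, on full stability conditions, the two maps agree on $\pi_0$. The first problem has a positive answer for derived categories of affine Noetherian schemes [K3]. Curves are studied in [MRR], and the support property for glued stability conditions in [EH]. Disconnected stability manifolds were recently found by Nordskova [N], and also in [W] and [X]. To my knowledge, no counterexample to Problem 1.1 was known.

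Products of stability conditions are known in several cases. Y. Liu [L] treated the case where one factor is a curve. Haiden–Katzarkov–Simpson [HKS] conjectured that stability conditions exist on Fukaya categories of surfaces with coefficients, and verified the examples $A_2\otimes A_2$ and $A_5\otimes A_2$. For smooth proper $\mathbb C$-linear $\mathcal C$, Aravena–Liu–Tevelev [ALT] constructed stability conditions on $\mathcal C\otimes D^b(A_n)$ adapted to the Gepner point. Their Section 3 is set up for acyclic quivers, and I claim no priority for bare existence statements in that setting.

### New results

**Theorem A.** *Let $\mathcal C$ be any stable ∞-category with $K_0(\mathcal C)$ of finite rank. There is a closed holomorphic embedding*
$$\Phi:\mathbb C\times\operatorname{Stab}\mathcal C\hookrightarrow\operatorname{Stab}\mathcal C^{\Delta^1},\qquad \Phi(0,-)=d_0^*,\quad \Phi(1,-)=d_1^*,$$
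*such that $\Phi(z,\sigma)$ is full if and only if $\sigma$ is. In particular, $d_0^*$ and $d_1^*$ are homotopic through closed holomorphic embeddings with pairwise disjoint images.*

This contains all of [K1, Theorem 1.2]. It also upgrades the $\pi_0$ statement of [K2] to a homotopy, with no rationality or fullness assumption.

Theorem A comes from a product theorem, which holds in two settings. Each has a category $\mathcal B$, a category $\mathcal D$, and objects $E\boxtimes M\in\mathcal D$ for $E\in\mathcal C$ and $M\in\mathcal B$.

**Setting I.** Here $\mathcal C$ is arbitrary, $\mathcal D=\mathcal C^{\Delta^1}$, and $\mathcal B=D^b(\operatorname{rep}_{\mathbb C}A_2)$. The indecomposable objects of $\mathcal B$ are $I_l$ for $l\in\mathbb Z$, where
$$I_0=(0\to\mathbb C),\quad I_1=(\mathbb C\xrightarrow{1}\mathbb C),\quad I_2=(\mathbb C\to0),\quad I_{l+3}=I_l[1].$$
Define $E\boxtimes I_l$ by replacing $\mathbb C$ with $E$, and extend over direct sums.

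**Setting II.** Here $k$ is an algebraically closed field, $\mathcal C$ is $k$-linear and idempotent complete, $\Lambda$ is any finite-dimensional $k$-algebra, and $\mathcal B=D^b(\operatorname{mod}\Lambda)$. We take
$$\mathcal D=\operatorname{Fun}^{\rm ex}_k(\operatorname{Perf}(\Lambda)^{\rm op},\mathcal C),\qquad E\boxtimes M=E\otimes_k\operatorname{RHom}(-,M).$$
Thus $\mathcal D$ is the category of $\Lambda$-modules in $\mathcal C$.

A stability condition $\tau=(W,\mathcal R)$ on $\mathcal B$ is *algebraic* if some heart $\mathcal R(t,t+1]$ has finite length. These form an open set $\operatorname{Stab}^{\rm alg}\mathcal B$ of full stability conditions.

**Theorem B.** *In either setting, let $\sigma=(Z,\mathcal P)\in\operatorname{Stab}\mathcal C$ and $\tau=(W,\mathcal R)\in\operatorname{Stab}^{\rm alg}\mathcal B$.*

1. *There is a unique $\sigma\boxtimes\tau=(Z\otimes W,\mathcal Q)\in\operatorname{Stab}\mathcal D$ such that $\mathcal P(\phi)\boxtimes\mathcal R(\psi)\subset\mathcal Q(\phi+\psi)$ for all $\phi,\psi$.*
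2. *It is full if and only if $\sigma$ is full.*
3. *The product induces a holomorphic embedding*
$$(\operatorname{Stab}\mathcal C\times\operatorname{Stab}^{\rm alg}\mathcal B)/\mathbb C\hookrightarrow\operatorname{Stab}\mathcal D,$$
*where $\mathbb C$ acts antidiagonally. The embedding is closed if every full stability condition on $\mathcal B$ is algebraic.*

The last hypothesis holds in Setting I. By Otani–Wu [OW], it also holds for the path algebra of every connected acyclic quiver. Theorem B needs no smoothness, properness or Hom-finiteness of $\mathcal C$.

The last result answers Problem 1.1 negatively. Put $\mathcal C_n=\operatorname{Fun}([1]^n,D^b(\mathbb C))$, so that $\mathcal C_{n+1}=\mathcal C_n^{\Delta^1}$.

**Theorem C.** *The manifold $\operatorname{Stab}\mathcal C_n$ is disconnected for all $n\ge12$, and its number of components tends to infinity with $n$. Consequently there is an $n\le 11$ such that $\operatorname{Stab}\mathcal C_n$ is connected and $\operatorname{Stab}\mathcal C_n^{\Delta^1}$ is not. The same statements hold for the spaces of locally finite, and of full, stability conditions.*

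The proof does not determine which $n\le11$ is the first counterexample.

## 2. Conventions

Each category carries a homomorphism $v:K_0\to V$ to a finite-dimensional real vector space spanned by its image. Central charges are $\mathbb R$-linear maps $V\to\mathbb C$. The default is $V=K_0\otimes\mathbb R$, but in Theorem B any such $v$ on $\mathcal C$ is allowed.

On $\mathcal D$ we use $V\otimes K_0(\mathcal B)$. In Setting I,
$$v(x\to y)=v(x)\otimes[I_2]+v(y)\otimes[I_0].$$
In Setting II, $v(X)$ is the map $[T]\mapsto v(X(T))$, an element of $\operatorname{Hom}(K_0(\operatorname{Perf}\Lambda),V)=V\otimes K_0(\mathcal B)$. In both cases $v(E\boxtimes M)=v(E)\otimes[M]$.

For $\sigma=(Z,\mathcal P)$, let $\|U\|_\sigma\in[0,\infty]$ be the supremum of $|U(E)|/|Z(E)|$ over semistable $E$. Then $\sigma$ is full exactly when $\|U\|_\sigma<\infty$ for all $U$. The distance between two slicings is
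$$d(\mathcal P,\mathcal Q)=\sup_{X\neq0}\max_\pm|\phi^\pm_{\mathcal P}(X)-\phi^\pm_{\mathcal Q}(X)|,$$
and $d(\sigma,\sigma')$ means the distance between the slicings. We use four facts of Bridgeland [B].

* **(B1)** (Lemma 6.1.) We have $d(\mathcal P,\mathcal Q)\le\delta$ if and only if $\mathcal Q(\phi)\subset\mathcal P[\phi-\delta,\phi+\delta]$ for all $\phi$.
* **(B2)** (Lemma 6.4.) Two stability conditions with the same central charge and distance $<1$ are equal.
* **(B3)** (Theorem 7.1.) Let $\sigma$ be reasonable and $0<\varepsilon<1/8$. Every $Z'$ with $\|Z'-Z\|_\sigma<\sin\pi\varepsilon$ is the central charge of a reasonable stability condition at distance $<\varepsilon$ from $\sigma$. These deformations form a holomorphic chart around $\sigma$.
* **(B4)** (Lemma 6.2 and its proof.) For $\sigma'$ near $\sigma$, we have $\frac12\|\cdot\|_\sigma\le\|\cdot\|_{\sigma'}\le2\|\cdot\|_\sigma$.

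The whole range $\varepsilon<1/8$ is allowed in (B3) because, for reasonable $\sigma$, the category $\mathcal P(J)$ has finite length whenever the interval $J$ has length $<1$; see [CP, §1].

The group $\mathbb C$ acts freely and properly by $\lambda\cdot(Z,\mathcal P)=(e^{i\pi\lambda}Z,\ \mathcal P(\,\cdot-\operatorname{Re}\lambda))$.

## 3. Large deformations in imaginary directions

In this section the triangulated category is arbitrary. Let $\sigma=(Z,\mathcal P)$ be reasonable, and let $U:V\to\mathbb C$ be linear with
$$U(E)/Z(E)\in\mathbb R\ \text{ for all semistable }E,\qquad c:=\|U\|_\sigma<\infty. \tag{3.1}$$
Put $\alpha=\frac1\pi\arctan c$, so $\alpha<\frac12$. We do not assume that $c$ is small.

**Lemma 3.1.** *Let $\rho=(Z+iU,\mathcal Q)$ be a stability condition with $d(\mathcal P,\mathcal Q)<\frac12$. Then $d(\mathcal P,\mathcal Q)\le\alpha$. If $X$ is $\rho$-semistable and has Harder–Narasimhan (HN) factors $X_1,\dots,X_m$ for $\sigma$, then*
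$$|(Z+iU)(X)|\ \ge\ \sum_j|Z(X_j)|. \tag{3.2}$$
*In particular $\|\cdot\|_\rho\le\|\cdot\|_\sigma$.*

*Proof.* Write $Z'=Z+iU$ and $\delta=d(\mathcal P,\mathcal Q)$. After rotating all the data, assume $X\in\mathcal Q(0)$. The $X_j$ have phases $\delta\ge\psi_1>\dots>\psi_m\ge-\delta$. Put $\mu_j=\tan\pi\psi_j$. By (3.1),
$$Z(X_j)=r_j(1+i\mu_j),\qquad U(X_j)=u_j(1+i\mu_j),$$
with $r_j>0$, $u_j\in\mathbb R$ and $|u_j|\le cr_j$. Set
$$y_j=\operatorname{Im}Z'(X_j)=r_j\mu_j+u_j,\qquad Y_l=y_1+\dots+y_l.$$
Then $Y_m=0$.

We claim that $Y_l\le0$ for all $l$. Let $A\to X\to B$ be the $l$-th step of the HN filtration. Both $A$ and $B$ lie in $\mathcal P[-\delta,\delta]\subset\mathcal Q(-1,1)$. The triangle $B[-1]\to A\to X$ then gives $A\in\mathcal Q(-1,0]$. Hence $Y_l=\operatorname{Im}Z'(A)\le0$.

In particular $y_1\le0\le y_m$. So $\mu_1\le c$ and $\mu_m\ge-c$, and (B1) gives $d(\mathcal P,\mathcal Q)\le\alpha$.

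Summation by parts gives $\sum_j\mu_jy_j=\sum_{l<m}(\mu_l-\mu_{l+1})Y_l\le0$. Therefore
$$|Z'(X)|=\sum_j(r_j-u_j\mu_j)=\sum_jr_j(1+\mu_j^2)-\sum_j\mu_jy_j\ \ge\ \sum_jr_j\sqrt{1+\mu_j^2},$$
which is (3.2). Finally, for any $U'$ we have $|U'(X)|\le\|U'\|_\sigma\sum_j|Z(X_j)|\le\|U'\|_\sigma|Z'(X)|$. ∎

**Proposition 3.2.** *Under (3.1), there is a unique stability condition $\rho=(Z+iU,\mathcal Q)$ with $d(\mathcal P,\mathcal Q)<\frac12$. It is reasonable, and $\|\cdot\|_\rho\le\|\cdot\|_\sigma$.*

*Proof.* Uniqueness follows from (B2). Choose $0<\varepsilon<\min(\frac18,\frac12-\alpha)$ and an integer $N\geq 1$ with $c/N<\sin\pi\varepsilon$. We construct reasonable $\rho_l$ with central charge $Z+i\frac lNU$ and $d(\sigma,\rho_l)\le\alpha$, starting from $\rho_0=\sigma$.

Suppose $\rho_l$ is given, with $l<N$. Lemma 3.1, applied to $\frac lNU$, gives $\|U\|_{\rho_l}\le c$. So (B3) produces $\rho_{l+1}$ with $d(\sigma,\rho_{l+1})<\alpha+\varepsilon<\frac12$. Lemma 3.1 improves this bound to $\alpha$. Take $\rho=\rho_N$. ∎

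## 4. Coordinates attached to a finite-length heart

Work in Setting I or II. Let $\mathcal H\subset\mathcal B$ be a finite-length heart of a bounded t-structure, with simple objects $S_1,\dots,S_n$. We regard $\theta\in\mathbb R^n$ as the additive function on $\mathcal H$ with $\theta(S_j)=\theta_j$.

**Proposition 4.1.** *There are exact functors $F_1,\dots,F_n:\mathcal D\to\mathcal C$ with $v(X)=\sum_jv(F_jX)\otimes[S_j]$ such that the following hold for every $(Z,\mathcal P)\in\operatorname{Stab}\mathcal C$.*

* **(F1)** *The categories $\mathcal P^F(\phi)=\{X: F_jX\in\mathcal P(\phi)\text{ for all }j\}$ form a slicing of $\mathcal D$.*
* **(F2)** *The category $\mathcal P^F(\phi)$ contains $\mathcal P(\phi)\boxtimes\mathcal H$. It is generated under extensions by the objects $E\boxtimes S_j$ with $E\in\mathcal P(\phi)$.*
* **(F3)** *Let $r\ge0$ be an additive function on $\mathcal A=\mathcal P(t,t+1]$, and let $E\in\mathcal A$. Let $M\in\mathcal H$ be indecomposable, with $\theta(M)=0$ and $\theta(N)\le0$ for all $N\subset M$. Then every subobject $X\subset E\boxtimes M$ in $\mathcal P^F(t,t+1]$ satisfies $\sum_j\theta_j\,r(F_jX)\le0$.*

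Given (F1), apply the $F_j$ to HN filtrations. This shows, for every interval $J$, that $X\in\mathcal P^F(J)$ if and only if all $F_jX$ lie in $\mathcal P(J)$. Hence
$$d(\mathcal P^F,\mathcal P'^F)\le d(\mathcal P,\mathcal P'). \tag{4.1}$$

### Proof in Setting I

The autoequivalence $(f:x\to y)\mapsto(y\to\operatorname{cof}f)$ of $\mathcal D$ sends $E\boxtimes I_l$ to $E\boxtimes I_{l+1}$. The analogous autoequivalence of $\mathcal B$ sends $I_l$ to $I_{l+1}$. The classes of the two simple objects of $\mathcal H$ form a basis of $K_0(\mathcal B)$. After applying a power of these autoequivalences, we may therefore assume
$$S_1=I_2,\qquad S_2=I_0[-p].$$
Here $p\ge0$, because $\operatorname{Hom}(I_2,I_0[1])\ne0$. Put $F_1(x\to y)=x$ and $F_2(x\to y)=y[p]$.

(F1). For $X=(x\to y)$ and $X'=(x'\to y')$ there is an exact sequence
$$\operatorname{Hom}(x,y'[-1])\to\operatorname{Hom}(X,X')\to\operatorname{Hom}(x,x')\oplus\operatorname{Hom}(y,y').$$
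Since $p\ge0$, the outer terms vanish if $X\in\mathcal P^F(\phi)$ and $X'\in\mathcal P^F(\phi')$ with $\phi>\phi'$.

For any $X$ and $\phi$, the composite $x_{>\phi}\to x\to y$ factors through the HN truncation $y_{>\phi-p}$. This gives a triangle
$$(x_{>\phi}\to y_{>\phi-p})\to X\to(x_{\le\phi}\to y_{\le\phi-p}).$$
HN filtrations now exist by induction on the number of phases of $F_1X\oplus F_2X$.

(F2). The inclusion is clear. Generation follows from the triangle $(0\to y)\to X\to(x\to0)$.

(F3). If $M=S_j$, then $\theta_j=0$ and the other component of $X$ vanishes. The only other case is $p=0$ and $M=I_1$. Then $\theta_2\le0$ and $\theta_1=-\theta_2$. For a subobject $(x\to y)$ of $(E\xrightarrow1E)$, the map $x\to y$ is a monomorphism in $\mathcal A$. So the sum is $\theta_2(r(y)-r(x))\le0$. ∎

We record two further facts about Setting I. First, every $\tau\in\operatorname{Stab}\mathcal B$ is algebraic, since it has only finitely many phases modulo $1$. Second, by the description of hearts above, each $I_l$ is either $\tau$-semistable or has HN filtration $I_{l-1}\to I_l\to I_{l+1}$. The corresponding triangle exists after applying $E\boxtimes-$. So in both settings **the HN filtration of $M$ induces a filtration of $E\boxtimes M$**.

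### Proof in Setting II

We need a lemma that replaces a subobject of $E\otimes M$ by a family of subspaces of $M$.

**Lemma 4.2.** *Let $\mathcal A$ be a $k$-linear abelian category with an additive function $r\ge0$, and let $E\in\mathcal A$. To each finite-dimensional vector space $M$ with a subobject $X\subset E\otimes M$, one can attach subspaces $M^s\subset M$, for $s>0$, with these properties:*

1. *$r(X)=\int_0^\infty\dim M^s\,ds$.*
2. *If $(M',X')$ is another such pair and $a:M\to M'$ is linear with $(1\otimes a)X\subset X'$, then $aM^s\subset M'^s$.*

*Proof.* For a subspace $N\subset M$, put
$$X(N)=X\cap(E\otimes N),\qquad g_s(N)=r(X(N))-s\dim N.$$
Use primes for the same objects attached to $(M',X')$. Take $a$ as in (2), $N\subset M$ and $N'\subset M'$, and set $K=N\cap a^{-1}N'$. Then $X(N)/X(K)$ embeds in $X'(N'+aN)/X'(N')$, and $N/K\cong(N'+aN)/N'$. Hence
$$g_s(N)+g'_s(N')\le g_s(N\cap a^{-1}N')+g'_s(N'+aN). \tag{4.2}$$

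Let $h(s)=\sup_Ng_s(N)$. Call $N$ *$\varepsilon$-maximal* if $g_s(N)\ge h(s)-\varepsilon$. By (4.2) with $a=1$, the sum of two $\varepsilon$-maximal subspaces is $2\varepsilon$-maximal.

The largest dimension of an $\varepsilon$-maximal subspace has a constant value $e$ on some interval $0<\varepsilon\le2\varepsilon_0$. Let $M^s$ be $\varepsilon_0$-maximal of dimension $e$. It contains every $\varepsilon_0$-maximal subspace, since their sum has dimension at most $e$. So it equals every $\varepsilon$-maximal subspace of dimension $e$, for each $0<\varepsilon\le\varepsilon_0$. Thus $M^s$ attains the supremum, and it contains every subspace that does.

Apply (4.2) to $N=M^s$ and $N'=M'^s$. It shows that $M'^s+aM^s$ maximizes $g'_s$, which proves (2).

The function $h$ on $[0,\infty)$ is the maximum of finitely many affine functions, one for each value of $\dim N$. We have $h(0)=r(X)$, and $h(s)=0$ for $s\ge r(X)$. The line $s'\mapsto g_{s'}(M^s)$ lies below $h$ and touches it at $s$. So $h'(s)=-\dim M^s$ wherever $h$ is differentiable. This proves (1). ∎

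By Koenig–Yang [KY], the heart $\mathcal H$ corresponds to a basic silting object $T=\bigoplus_jT_j$. Explicitly:

* $T$ generates $\operatorname{Perf}\Lambda$ as a thick subcategory, and $\operatorname{Hom}(T,T[m])=0$ for $m>0$;
* $\operatorname{RHom}(T_j,S_l)$ is $k$ for $j=l$ and zero otherwise;
* $\operatorname{Hom}(T,-)$ identifies $\mathcal H$ with $\operatorname{mod}H$, where $H=\operatorname{End}(T)$.

Put $F_jX=X(T_j)$ and $F=\bigoplus_jF_j$. The formula for $v(X)$ holds because $[T_j]$ and $[S_j]$ are dual bases.

The dg algebra $G=\operatorname{REnd}(T)$ has finite-dimensional cohomology, concentrated in degrees $\le0$. Since $T$ generates, $\mathcal D$ is the category of $G$-modules in $\mathcal C$, with forgetful functor $F$.

(F1). The subcategory $\mathcal P(>\phi)$ is stable under tensoring with perfect $k$-complexes concentrated in degrees $\le0$. The right adjoint of its inclusion is therefore lax linear over such complexes, and so lifts to $G$-modules. Thus each $X\in\mathcal D$ lies in a triangle $X'\to X\to X''$ with $FX'\in\mathcal P(>\phi)$ and $FX''\in\mathcal P(\le\phi)$.

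For any modules $X',X''$ satisfying these two conditions, the bar resolution gives
$$\operatorname{Map}_{\mathcal D}(X',X'')\simeq\operatorname{Tot}\operatorname{Map}_{\mathcal C}(FX'\otimes G^{\otimes\bullet},FX'')\simeq *.$$
This is the required orthogonality. HN filtrations exist by induction on the number of phases of $FX$.

(F2). Mapping spaces in a heart are discrete. So a $G$-module structure on an object of $\mathcal P(\phi)$ is the same as a module structure over $H=H^0(G)$. Hence $\mathcal P^F(\phi)$ is the category of $H$-modules in the abelian category $\mathcal P(\phi)$. For $M\in\mathcal H$, the object $E\boxtimes M$ is the module $E\otimes\operatorname{Hom}(T,M)$.

Any such module $X$ has the finite filtration $X\cdot(\operatorname{rad}H)^m$. Its subquotients are modules over $H/\operatorname{rad}H=k^n$, that is, direct sums of objects $E_j\boxtimes S_j$.

(F3). Put $M_j=\operatorname{Hom}(T_j,M)$, and apply Lemma 4.2 to each $F_jX\subset E\otimes M_j$. By part (2), $M^s=\bigoplus_jM_j^s$ is an $H$-submodule of $M$. By part (1),
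$$\sum_j\theta_j\,r(F_jX)=\int_0^\infty\theta(M^s)\,ds\le0.\qquad∎$$

## 5. Proofs of Theorems B and A

Let $\tau$ be algebraic, with finite-length heart $\mathcal H$. The simple objects $S_j$ are semistable, and their phases lie in an interval of length $<1$. The condition defining the product is compatible with the $\mathbb C$-action on either factor. We may therefore assume that these phases lie in $(-\frac12,\frac12)$. Then
$$\mathcal H=\mathcal R(-\tfrac12,\tfrac12],\qquad w_j:=W(S_j)=a_j+ib_j,\quad a_j>0.$$
Varying the $w_j$ in the right half-plane, with $\mathcal H$ fixed, gives an open neighbourhood of $\tau$. Take $F_j$ as in Proposition 4.1.

**Step 1: construction.** Put $Z_a=\sum_ja_jZ\circ F_j$ and $Z_b=\sum_jb_jZ\circ F_j$, so that $Z\otimes W=Z_a+iZ_b$. For $X\in\mathcal P^F(\phi)$, all $Z(F_jX)$ lie on the ray $\mathbb R_{\ge0}e^{i\pi\phi}$. Hence $(Z_a,\mathcal P^F)$ is a reasonable stability condition, and $U=Z_b$ satisfies (3.1) with $c\le\max_j|b_j|/a_j$.

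Proposition 3.2 gives a reasonable $\rho=(Z\otimes W,\mathcal Q)$ with $\delta:=d(\mathcal P^F,\mathcal Q)<\frac12$. It also gives, for all linear maps $U_j:V\to\mathbb C$,
$$\Big\|\sum_jU_j\circ F_j\Big\|_\rho\le\max_j\frac{\|U_j\|_\sigma}{a_j}. \tag{5.1}$$

**Step 2: products of semistable objects are semistable.** We may rotate $\sigma$, shift $M$, and pass to direct summands of $M$. So it suffices to treat $Y=E\boxtimes M$ with $0\neq E\in\mathcal P(0)$ and $M\in\mathcal R(\psi)$ indecomposable, where $|\psi|<\frac12$. By (F2), $Y\in\mathcal P^F(0)\subset\mathcal Q[-\delta,\delta]$.

Let $X\to Y\to X'$ be the first step of the HN filtration of $Y$ for $\rho$, with $0\ne X\in\mathcal Q(\phi)$. Then $|\phi|\le\delta$, and
$$X\in\mathcal P^F[\phi-\delta,\phi+\delta],\qquad X'\in\mathcal P^F[-2\delta,\phi+\delta].$$
Both intervals lie in $(-1,1)$. The triangles $X'[-1]\to X\to Y$ and $Y\to X'\to X[1]$ therefore give
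$$X\in\mathcal P^F[\phi-\delta,0],\qquad X'\in\mathcal P^F[0,\phi+\delta].$$
So $X$ is a subobject of $Y$ in the heart $\mathcal P^F(\phi-\frac12,\phi+\frac12]$.

Write $e^{-i\pi\phi}Z(F_jX)=r_j+is_j$. The $r_j$ are non-negative and not all zero. Since $F_jX\in\mathcal P[\phi-\delta,0]$, we have $s_j\le-r_j\tan\pi\phi$.

Put $\theta_j=b_j-a_j\tan\pi\psi$. Semistability of $M$ says that $\theta(M)=0$ and $\theta(N)\le0$ for all $N\subset M$. Applying (F3) with $r=\operatorname{Re}(e^{-i\pi\phi}Z)$ gives $\sum_j\theta_jr_j\le0$. Since $X$ has phase $\phi$ for $\rho$,
$$0=\sum_j(a_js_j+b_jr_j)\le\sum_j\theta_jr_j+(\tan\pi\psi-\tan\pi\phi)\sum_ja_jr_j.$$
Hence $\phi\le\psi$, so $Y\in\mathcal Q[-\delta,\psi]$. This interval has length $<1$, and the central charge $Z(E)W(M)$ of $Y$ has argument $\pi\psi$. Therefore $Y\in\mathcal Q(\psi)$.

**Step 3: uniqueness.** Suppose $(Z\otimes W,\mathcal Q')$ also satisfies the condition in Theorem B(1). Let $\beta<\frac12$ be the largest absolute value of a phase of some $S_j$. By (F2), $\mathcal P^F(\phi)\subset\mathcal Q'[\phi-\beta,\phi+\beta]$. So $\mathcal Q'=\mathcal Q$ by (B1) and Proposition 3.2. This proves (1).

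Uniqueness also gives $(\lambda\sigma)\boxtimes\tau=\lambda(\sigma\boxtimes\tau)=\sigma\boxtimes(\lambda\tau)$ for $\lambda\in\mathbb C$.

**Step 4: fullness.** If $\sigma$ is full, then so is $\rho$ by (5.1). Conversely, testing on products of semistable objects gives $\|U\|_\sigma\le\|U\otimes W\|_\rho$. This proves (2).

**Step 5: the product is a holomorphic immersion modulo $\mathbb C$.** Let $(\sigma_l,\tau_l)\to(\sigma,\tau)$. By (5.1), $\|Z_l\otimes W_l-Z\otimes W\|_\rho\to0$. For large $l$, (B3) therefore gives $\rho_l=(Z_l\otimes W_l,\mathcal Q_l)$ converging to $\rho$. By (4.1),
$$d(\mathcal P_l^F,\mathcal Q_l)\le d(\mathcal P_l,\mathcal P)+\delta+d(\mathcal Q,\mathcal Q_l)<\tfrac12$$
for large $l$. So $\rho_l=\sigma_l\boxtimes\tau_l$ by Proposition 3.2, and the product is continuous.

In charts it is $(Z,W)\mapsto Z\otimes W$, which is holomorphic. The kernel of its differential is spanned by $(Z,-W)$, the tangent to the antidiagonal orbit.

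**Step 6: embedding.** For non-zero $E$ and $M$ we have
$$\phi^\pm_{\sigma\boxtimes\tau}(E\boxtimes M)=\phi^\pm_\sigma(E)+\phi^\pm_\tau(M). \tag{5.2}$$
Indeed, let $E_p$ and $M_q$ be the HN factors, in decreasing order of phase. The cone of $E_1\boxtimes M_1\to E\boxtimes M$ is an iterated extension of the other objects $E_p\boxtimes M_q$, all of which have smaller phase. This proves (5.2) for $\phi^+$, and the case of $\phi^-$ is dual.

Now let $0\le\varepsilon\le\frac1{100}$. Suppose that $\rho=\sigma\boxtimes\tau$ and $\rho'=\sigma'\boxtimes\tau'$ satisfy
$$d(\rho,\rho')\le\varepsilon,\qquad\|Z'\otimes W'-Z\otimes W\|_\rho\le\varepsilon. \tag{5.3}$$
Fix a $\sigma$-semistable object $E_0$ and a $\tau$-semistable object $M_0$. Using the antidiagonal action, arrange that $M_0$ has phase $0$ and $W(M_0)=1$.

By (5.2) applied to $E_0\boxtimes M_0$, the $\tau'$-phases of $M_0$ lie in an interval of length at most $2\varepsilon$. We can therefore normalize $(\sigma',\tau')$ so that $W'(M_0)=1$ and these phases lie in $[-2\varepsilon,2\varepsilon]$. Apply (5.2) and (5.3) first to the objects $E\boxtimes M_0$ and then to the objects $E_0\boxtimes M$. This gives
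$$d(\sigma,\sigma')\le3\varepsilon,\quad\|Z'-Z\|_\sigma\le\varepsilon,\quad d(\tau,\tau')\le4\varepsilon,\quad\|W'-W\|_\tau\le\frac{2\varepsilon}{1-\varepsilon}. \tag{5.4}$$
Taking $\varepsilon=0$ proves injectivity modulo $\mathbb C$. Letting $\varepsilon\to0$ proves that the inverse is continuous on the image.

Finally, suppose that $\rho_l=\sigma_l\boxtimes\tau_l$ converges in $\operatorname{Stab}\mathcal D$. By (B4), after discarding finitely many terms, every pair $(\rho_1,\rho_l)$ satisfies (5.3) with $\varepsilon=\frac1{100}$. Normalize as above. Then
$$Z_l=(Z_l\otimes W_l)(-\boxtimes M_0),\qquad W_l=(Z_l\otimes W_l)(E_0\boxtimes-)/Z_l(E_0)$$
both converge. By (5.4) and (B2), $\sigma_l$ and $\tau_l$ stay in closed balls inside the charts (B3) around $\sigma_1$ and $\tau_1$. So they converge too.

The limit of the $\tau_l$ is full, by (B4). If every full stability condition on $\mathcal B$ is algebraic, continuity shows that $\lim\rho_l$ is a product. This proves Theorem B. ∎

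**Proof of Theorem A.** Work in Setting I. Let $\tau^0$ be the stability condition whose heart has simple objects $I_{-1},I_1$, both of phase $0$ and central charge $1$. Define $\tau^1$ in the same way from $I_1,I_3$. These two lie in different $\mathbb C$-orbits.

By [K1, Propositions 4.5 and 4.9], $d_0^*\sigma$ has central charge $Z(y)+Z(\operatorname{cof}f)$ on $f:x\to y$. Its semistable objects of phase $\phi$ are those with $y,\operatorname{cof}f\in\mathcal P(\phi)$. The same holds for $d_1^*\sigma$ with $x$ and $\operatorname{fib}f$. By uniqueness in Theorem B,
$$d_0^*\sigma=\sigma\boxtimes\tau^0,\qquad d_1^*\sigma=\sigma\boxtimes\tau^1.$$

By [BQS], $\operatorname{Stab}\mathcal B$ is biholomorphic to $\mathbb C^2$. So $\operatorname{Stab}\mathcal B/\mathbb C$ is a contractible Riemann surface which receives a non-constant holomorphic map from $\mathbb C^2$. It is therefore $\mathbb C$. Choose the coordinate in which $\tau^0$ and $\tau^1$ map to $0$ and $1$.

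A holomorphic principal $\mathbb C$-bundle over $\mathbb C$ is trivial, so there is a holomorphic section $z\mapsto\tau^z$. After translating it by an affine function of $z$, it passes through the given $\tau^0$ and $\tau^1$. This section identifies the source in Theorem B(3) with $\mathbb C\times\operatorname{Stab}\mathcal C$. Put $\Phi(z,\sigma)=\sigma\boxtimes\tau^z$. ∎

## 6. Proof of Theorem C

We separate components using a symmetry which acts trivially on $K_0$ but moves a spherical object. Dugas [D] used this idea for silting mutation, and spherical twists are used to disconnect stability manifolds in [W] and [X]. Here the spherical objects are local systems on a lens space.

**Lemma 6.1.** *Let $g$ be an exact autoequivalence, not necessarily linear, with $v\circ g=v$. Its fixed locus is open and closed in the space of locally finite stability conditions.*

*Proof.* The conditions $\sigma$ and $g\sigma$ have the same central charge, and $g$ preserves $d$. Suppose $d(\sigma,\sigma')<\frac12$ and $g\sigma=\sigma$. Then $d(\sigma',g\sigma')<1$, so $g\sigma'=\sigma'$ by (B2). By symmetry, being fixed is a locally constant property. ∎

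The homotopy category of $\mathcal C_n$ is $D^b(\operatorname{rep}B_n)$. Here $B_n$ is the poset of subsets of $\{1,\dots,n\}$, and representations are covariant functors to finite-dimensional complex vector spaces.

A field automorphism $\gamma\in\operatorname{Aut}(\mathbb C)$ acts by extension of scalars along $\gamma$. It preserves dimension vectors, so it acts trivially on $K_0$. By Lemma 6.1, **the stabilizer of a stability condition in $\operatorname{Aut}(\mathbb C)$ depends only on its connected component**.

**Proposition 6.2.** *Suppose that the lens space $L=L(m,1)$ has a simplicial triangulation with at most $n$ vertices. For every $m$-th root of unity $\zeta$, there is a full algebraic stability condition $\tau_\zeta$ on $\mathcal C_n$ with stabilizer $\{\gamma:\gamma(\zeta)=\zeta\}$.*

*Proof.* Let $\Pi\subset B_n$ be the poset of non-empty faces of the triangulation. For $x\in\Pi$, let $P_x$ be the indecomposable projective representation of $\Pi$, supported on $\{y\ge x\}$. Let $J_x$ be the indecomposable injective, supported on $\{y\le x\}$.

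Fix a generator of $\pi_1(L)=\mathbb Z/m$. Let $K_\zeta$ be the rank one local system with monodromy $\zeta$. We view it as a representation of $\Pi$ by taking sections over open stars. Then $\gamma K_\zeta\cong K_{\gamma(\zeta)}$.

*Step 1: each $K_\zeta$ is 3-spherical in $D^b(\operatorname{rep}\Pi)$.* Consider the complex $P_\bullet$ with $\bigoplus_{\dim x=q}P_x$ in homological degree $q$ and with the simplicial boundary maps. Its value at $y$ is the chain complex of the closed simplex $y$. So it is a projective resolution of the constant representation $K_1$.

The complex $\operatorname{Hom}(P_\bullet,K_\zeta)$ is the simplicial cochain complex with coefficients in $K_\zeta$. Pointwise tensor product with a rank one local system is a linear autoequivalence. Hence
$$\operatorname{Ext}^*(K_{\zeta'},K_\zeta)=H^*(L;K_{\zeta/\zeta'})=\begin{cases}\mathbb C\oplus\mathbb C[-3],&\zeta'=\zeta,\\0,&\zeta'\ne\zeta.\end{cases} \tag{6.1}$$
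For the last equality, these groups are the isotypic parts of $H^*(S^3;\mathbb C)$, on which the deck group acts trivially.

The Serre functor $\mathsf S$ is the derived Nakayama functor, which replaces $P_x$ by $J_x$. So $\mathsf SK_1$, evaluated at $y$, is the chain complex of $L$ relative to the subcomplex of faces not containing $y$. This computes the local homology of $L$ at an interior point of $y$, which is $\mathbb C$ in degree $3$. The fundamental cycle gives generators compatible with all the maps $y\le y'$. Thus $\mathsf SK_1\cong K_1[3]$.

Tensoring with $K_\zeta$ gives $\mathsf SK_\zeta\cong K_\zeta[3]$. Together with (6.1), this says that $K_\zeta$ is 3-spherical.

*Step 2: an exceptional collection that remembers $\zeta$.* By Seidel–Thomas [ST], the twist in $K_\zeta$ is an autoequivalence of $D^b(\operatorname{rep}\Pi)$. Since $\operatorname{RHom}(K_\zeta,J_x)=K_\zeta(x)^*=\mathbb C$, it sends $J_x$ to
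$$N_x^\zeta=\operatorname{Cone}(K_\zeta\to J_x),$$
the cone of a non-zero map. The $J_x$, suitably ordered, form a full exceptional collection. Hence so do the $N_x^\zeta$. Clearly $\gamma N_x^\zeta\cong N_x^{\gamma(\zeta)}$.

By (6.1), $\operatorname{RHom}(K_{\zeta'},N_x^\zeta)$ is $\mathbb C[-2]$ if $\zeta'=\zeta$, and is $\mathbb C$ otherwise. Therefore
$$\gamma N_x^\zeta\cong N_x^\zeta\iff\gamma(\zeta)=\zeta. \tag{6.2}$$

*Step 3: passing to the cube.* The poset $\Pi$ is an upper set in $\Pi\cup\{\emptyset\}$, which is a lower set in $B_n$. Extension by zero is exact and fully faithful on representations. From an upper set it preserves projectives, and from a lower set it preserves injectives. So it gives a fully faithful functor
$$D^b(\operatorname{rep}\Pi)\to D^b(\operatorname{rep}B_n),$$
compatible with $\operatorname{Aut}(\mathbb C)$. Its image is generated by the simple representations at the points of $\Pi$.

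The simple representations of $B_n$, listed along any linear extension of the order, form a full exceptional collection. Choose a linear extension which lists first $\emptyset$, then $\Pi$, then the non-faces. Replace the middle block by the objects $N_x^\zeta$. The result is a full exceptional collection in $\mathcal C_n$.

Shift its members so that there are no morphisms of degree $\le0$ between distinct members. By Macrì [M, Lemma 3.14], they are then the simple objects of a finite-length heart. Giving each of them central charge $i$ defines a full algebraic stability condition $\tau_\zeta$.

If $\gamma(\zeta)=\zeta$, then $\gamma$ fixes these simple objects, and so fixes $\tau_\zeta$. Conversely, suppose $\gamma$ fixes $\tau_\zeta$. Then it permutes the simple objects of the heart. Their classes form a basis of $K_0$, on which $\gamma$ acts trivially, so each of them is fixed. By (6.2), $\gamma(\zeta)=\zeta$. ∎

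**Proof of Theorem C.** The lens space $L(3,1)$ has a triangulation with $12$ vertices; see [LSS]. Put $\omega=e^{2\pi i/3}$. For $n\ge12$, complex conjugation fixes $\tau_1$ but not $\tau_\omega$. So these lie in different components.

Next take $m=3^r$, and let $n$ be at least the number of vertices of some triangulation of $L(m,1)$. Roots of unity of orders $1,3,\dots,3^r$ have $r+1$ different stabilizers in $\operatorname{Aut}(\mathbb C)$. So there are at least $r+1$ components.

All the $\tau_\zeta$ are full, and Lemma 6.1 separates them in the space of all locally finite stability conditions. These conclusions therefore hold for each of the three spaces in the theorem.

For $n=0$, each of the three spaces is $\mathbb C$ [K1, Corollary 3.8]. In each case, let $n+1\le12$ be the first index at which the space is disconnected. Then the space for $\mathcal C_n$ is connected, and the space for $\mathcal C_n^{\Delta^1}=\mathcal C_{n+1}$ is not. ∎

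The cited triangulation is needed only for the numerical bound. Any triangulation of $L(3,1)$ gives the negative answer to Problem 1.1.

Theorem B shows that this failure is not special to the starting category $D^b(\mathbb C)$.

**Corollary 6.3.** *Let $\mathcal C$ be $\mathbb C$-linear and idempotent complete. Suppose it has an antilinear autoequivalence $g$ with $v\circ g=v$ which fixes some $\sigma\in\operatorname{Stab}\mathcal C$. Then $\operatorname{Stab}\operatorname{Fun}([1]^n,\mathcal C)$ is disconnected for all $n\ge12$.*

*Proof.* This is Setting II, with $\Lambda$ the incidence algebra of $B_n$. The functor $g$ acts pointwise, preserves classes, and satisfies $g(E\boxtimes M)\cong gE\boxtimes\overline M$. By Theorem B(1), $g(\sigma\boxtimes\tau)=\sigma\boxtimes\overline\tau$. By Theorem B(3), this equals $\sigma\boxtimes\tau$ exactly when $\overline\tau=\tau$. So $g$ fixes $\sigma\boxtimes\tau_1$ but not $\sigma\boxtimes\tau_\omega$, and Lemma 6.1 applies. ∎

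For example, the corollary applies to numerical stability conditions on any smooth projective complex curve defined over $\mathbb R$, with $\sigma$ given by slope stability.

## References

[ALT] A. Aravena, P. Liu, J. Tevelev, *Gepner stability conditions on hypersurface categories*, arXiv:2611.05350.

[B] T. Bridgeland, *Stability conditions on triangulated categories*, Ann. of Math. 166 (2007), 317–345.

[BQS] T. Bridgeland, Y. Qiu, T. Sutherland, *Stability conditions and the $A_2$ quiver*, Adv. Math. 365 (2020).

[CP] J. Collins, A. Polishchuk, *Gluing stability conditions*, Adv. Theor. Math. Phys. 14 (2010), 563–607.

[D] A. Dugas, *Some algebras that are not silting connected*, preprint, 2019.

[EH] C. Evangelatos, F. Haiden, *Gluing abelian categories and stability conditions*, arXiv:2608.21201.

[HKS] F. Haiden, L. Katzarkov, C. Simpson, *Spectral networks and stability conditions for Fukaya categories with coefficients*, arXiv:2112.13623.

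[K1] K. Kawatani, *Stability conditions on morphisms in a category*, arXiv:1905.05470.

[K2] K. Kawatani, *On a deformation of gluing stability conditions*, arXiv:2107.13367.

[K3] K. Kawatani, *Stability conditions on affine Noetherian schemes*, arXiv:2009.14466.

[KY] S. Koenig, D. Yang, *Silting objects, simple-minded collections, t-structures and co-t-structures for finite-dimensional algebras*, Doc. Math. 19 (2014), 403–438.

[L] Y. Liu, *Stability conditions on product varieties*, J. Reine Angew. Math. 770 (2021), 135–157.

[LSS] F. Lutz, T. Sulanke, E. Swartz, *f-vectors of 3-manifolds*, Electron. J. Combin. 16(2) (2009), R13.

[M] E. Macrì, *Stability conditions on curves*, Math. Res. Lett. 14 (2007), 657–672.

[MRR] E. Martínez-Romero, A. Rincón-Hidalgo, A. Rüffer, *Bridgeland stability conditions on the category of holomorphic triples over curves*, arXiv:1905.04240.

[N] A. Nordskova, *Disconnected Stab(X) and infinitely many braid group orbits*, arXiv:2607.25391.

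[OW] T. Otani, D. Wu, *Stability conditions and algebraic hearts for acyclic quivers*, arXiv:2510.08961.

[ST] P. Seidel, R. Thomas, *Braid group actions on derived categories of coherent sheaves*, Duke Math. J. 108 (2001), 37–108.

[W] D. Wu, *Construction of stability conditions on some Kuznetsov components*, arXiv:2611.02388.

[X] *Disconnectedness of stability manifolds and their geometric loci, and separation of braid orbits of semiorthogonal decompositions*, arXiv:2610.41344.
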